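\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ep}{E_{\rm prod}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[One-sided de Finetti theorem]
{The optimal rate in the one-sided quantum de Finetti theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
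We prove that an $n$-extendible state of a $d$-dimensional system and a
partner of arbitrary dimension is within $2(d^2+2)/n$, and also within
$\sqrt{(d-1)/n}$, of a separable state in the trace norm. The first bound
has the optimal order in $n$, and the second is attained for $n=d-1$.
No permutation symmetry is needed, and so we also obtain the optimal rate
for the emergence of a common measurement in quantum Darwinism.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

It is a basic fact of quantum information theory that entanglement cannot
be freely shared. A state on $A\ot B$ is called {\it $n$-extendible\/} if
it is the marginal on each of $A\ot B_1,\dots,A\ot B_n$ of a single state
on $A\ot B_1\ot\dots\ot B_n$, where the $B_s$ are copies of $B$. The trace
norm distance from such a state to the separable states is
\begin{equation}\label{ckmr}
O\big((\dim B)^2/n\big).
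\end{equation}
This form of the quantum de Finetti theorem is due to Christandl, K\"onig,
Mitchison and Renner~\cite{ckmr}; see also Navascu\'es, Owari and
Plenio~\cite{nop}. It gives no information when $A$ is a small system
and the $B_s$ are large parts of its environment. Brand\~ao, Christandl
and Yard~\cite{bcy} found a bound which involves only $d=\dim A$; see also
Brand\~ao and Harrow~\cite{bh}. It concerns a weaker norm, and combined
with the comparison of norms in \cite{clp} it gives the trace norm bound
\begin{equation}\label{bcy}
O\big(d\sqrt{(\log d)/n}\,\big).
\end{equation}

The same question for channels underlies the theory of quantum Darwinism.
Brand\~ao, Piani and Horodecki~\cite{bph} proved that any channel from $A$
to $n$ fragments of an environment is approximated, on most fragments,
by one common measurement of $A$ followed by the preparation of a state.
For fixed $d$ their error is of order $n^{-1/3}$. Qi and Ranard~\cite{qr}
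improved it to $n^{-1/2}$. These arguments, like the proof of \eqref{bcy},
rely on entropy inequalities. They leave open whether the rate $1/n$ of
\eqref{ckmr} holds uniformly in the dimensions of the fragments.

In this paper we show that it does. Let $\rho$ be an arbitrary state on
$A\ot B_1\ot\dots\ot B_n$, where the spaces $B_s$ may be different, and
let $\rho_s$ be its marginal on $A\ot B_s$. Our main result
(Theorem~\ref{thm:main}) provides a fully separable state $\si$, with the
same marginal on $A$ as $\rho$, such that
\begin{equation}\label{lin}
\sum_{s=1}^n\|\rho_s-\si_s\|_1\leqslant 2(d^2+2).
\end{equation}
It also provides a state $\si'$ of the same kind such that
\begin{equation}\label{quad}
\sum_{s=1}^n\|\rho_s-\si'_s\|_1^2\leqslant d-1.
\end{equation}
The constant in \eqref{quad} is the best possible for every $d$.

In particular, let $\ve(d,n)$ be the supremum of the distances to the
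separable states, taken over all $B$ and all $n$-extendible states on
$\CC^d\ot B$. Then for $n\geqslant d-1$ we have
\begin{equation}\label{eps}
\frac{d-1}{n}\leqslant\ve(d,n)\leqslant
\min\bigg\{\frac{2(d^2+2)}{n},\ \sqrt{\frac{d-1}{n}}\,\bigg\}.
\end{equation}
Thus $\ve(d,n)$ has the exact order $1/n$ for each $d\geqslant 2$. Moreover,
the number of extensions needed for a fixed small error has the exact order
$d$, whereas \eqref{bcy} requires $d^2\log d$ of them. The versions for
channels are given in Corollaries~\ref{cor:dar} and \ref{cor:ext}.

Both \eqref{lin} and \eqref{quad} are dual to estimates for the ground
energy of a Hamiltonian on a star graph. To prove them we evaluate the
eigenvalue equation at a product vector of maximal overlap with the
eigenvector, and use the first and second order conditions for the maximum.
This device is related to the Brueckner orbitals of quantum chemistry. It
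was applied to de Finetti theorems by Jeronimo, Wu and Xu~\cite{jwx}, whose
trace norm bounds depend on the dimension of the permuted systems.
Our proof of \eqref{quad} is an adaptation of it. The additional idea
behind \eqref{lin} is to measure the overlap in a norm on $A$ which varies
with the product vector and is defined by the mean-field Hamiltonian.
The lower bounds come from the spectrum of the Jucys--Murphy elements
\cite{j,m}.

We expect that the right hand side of \eqref{lin} can be replaced by a
constant multiple of $d$, but we do not prove this.

\section{Separable states and star Hamiltonians}\label{sec:star}

All Hilbert spaces are complex and finite-dimensional, and inner products
are antilinear in the first argument. We fix a space $A$ of dimension
$d\geqslant2$ and arbitrary spaces $B_1,\dots,B_n$. A {\it state\/} is a
positive semidefinite operator of trace one. A state on
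$A\ot B_1\ot\dots\ot B_n$ is {\it fully separable\/} if it is a convex
combination of tensor products of states on the $n+1$ factors; for $n=1$ it
is called {\it separable}. The marginals of a state $\rho$ on $A$ and on
$A\ot B_s$ are denoted by $\rho_A$ and $\rho_s$, respectively.

We write $\|X\|$ for the operator norm and $\|X\|_1$ for the trace norm.
For a Hermitian operator $X$ on $A\ot B_s$ we will also use the norm
\[
\|X\|_\pi=\sup_W\,\tr WX,
\]
where $W$ runs over the Hermitian operators with
$|\ip{a\ot b}{W(a\ot b)}|\leqslant1$ for all unit vectors $a\in A$ and
$b\in B_s$. This condition follows from $\|W\|\leqslant 1$, and so
$\|X\|_1\leqslant\|X\|_\pi$.

A {\it star Hamiltonian\/} is an operator on $A\ot B_1\ot\dots\ot B_n$ of
the form
\begin{equation}\label{ham}
H=Y+W_1+\dots+W_n,
\end{equation}
where $Y$ is a Hermitian operator on $A$ and $W_s$ is a Hermitian operator
on $A\ot B_s$, each extended by the identity on the other factors.
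Let $E(H)$ be the least eigenvalue of $H$, and let $\Ep(H)$ be the minimum
of $\ip{v}{Hv}$ over the unit vectors $v=a\ot b_1\ot\dots\ot b_n$. Clearly,
$E(H)\leqslant\Ep(H)$. The following standard duality argument
reduces our problem to an estimate of the difference.

\begin{prop}\label{prop:dual}
Let $\Wc$ be a convex set of tuples $(W_1,\dots,W_n)$ which contains the
zero tuple. Suppose that $\Ep(H)-E(H)\leqslant C$ for all operators
\eqref{ham} with $(W_1,\dots,W_n)\in\Wc$ and arbitrary $Y$. Then for any
state $\rho$ there exists a fully separable state $\si$ such that
$\si_A=\rho_A$ and
\[
\sum_{s=1}^n\tr W_s(\si_s-\rho_s)\leqslant C
\qquad\text{for all}\quad (W_1,\dots,W_n)\in\Wc.
\]
\end{prop}

\begin{proof}
The fully separable states form a compact convex set, the operators $H$ in
question form a convex set, and $\tr H(\si-\rho)$ is affine in each of $H$
and $\si$. By the minimax theorem~\cite{s},
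\[
\min_\si\,\sup_H\,\tr H(\si-\rho)
=\sup_H\big(\Ep(H)-\tr H\rho\big)\leqslant C,
\]
since $\tr H\rho\geqslant E(H)$. Let $\si$ attain the minimum. Then
$\tr Y(\si_A-\rho_A)\leqslant C$ for all $Y$, which forces $\si_A=\rho_A$.
The required inequality is the case $Y=0$.
\end{proof}

\begin{example}\label{ex:jm}
Let $A=B_s=\CC^d$ and $n\geqslant d-1$. Take $Y=0$ and let $W_s$ be the
operator which exchanges $A$ and $B_s$. If $A$ is regarded as the last
tensor factor, then $H$ is the image of the Jucys--Murphy element
$(1,n+1)+\dots+(n,n+1)$. By \cite{j,m} and the Schur--Weyl duality, its
eigenvalues are the numbers $j-i$, where $(i,j)$ is a removable box of a
Young diagram with $n+1$ boxes and at most $d$ rows. The box $(d,1)$ of the
hook $(n+2-d,1^{d-1})$ gives the eigenvalue $1-d$.

Let $\rho$ be the normalized projection onto this eigenspace. It commutes
with the permutations of the $B_s$ and with the diagonal action of the
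unitary group. Hence all $\rho_s$ coincide, $\rho_A=I/d$ and
$\tr W_s\rho_s=-(d-1)/n$. On the other hand, $\|W_s\|=1$ and
$\ip{a\ot b}{W_s(a\ot b)}=|\ip ab|^2\geqslant0$. Therefore, every separable
state $\tau$ on $A\ot B_s$ satisfies
\[
\|\rho_s-\tau\|_1\geqslant\tr W_s(\tau-\rho_s)\geqslant\frac{d-1}{n}.
\]
This well-known family of states gives the lower bound in \eqref{eps}.
Its member with $n=d-1$ shows that the constant in \eqref{quad} cannot be
reduced.
\qed
\end{example}

\section{The de Finetti theorem}\label{sec:def}

We begin with notation for the compressions of the operator \eqref{ham}.
A vector $v$ of a Hilbert space will be identified with the map
$z\mapsto zv$ defined on $\CC$, so that $v^*$ is the functional
$\ip{v}{\,\cdot\,}$. For $v,w\in B_s$ and $a\in A$ set
\[
W_s(v,w)=(I\ot v^*)\,W_s\,(I\ot w),\qquad
K_s(a)=(a^*\ot I)\,W_s\,(a\ot I).
\]
These are operators on $A$ and on $B_s$, respectively. To a product
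$b=b_1\ot\dots\ot b_n$ of unit vectors we attach the
{\it mean-field Hamiltonian}
\[
h(b)=Y+\sum_{s=1}^n W_s(b_s,b_s)
\]
and the Hilbert space $T_b=b_1^\perp\oplus\dots\oplus b_n^\perp$.
For $x=(x_1,\dots,x_n)\in T_b$ put
\[
\widehat x=\sum_{s=1}^n
b_1\ot\dots\ot b_{s-1}\ot x_s\ot b_{s+1}\ot\dots\ot b_n
\]
and introduce the operators on $A$
\[
G_x=\sum_{s=1}^nW_s(x_s,b_s),\qquad
D_x=\sum_{s=1}^n\big(W_s(x_s,x_s)-\|x_s\|^2\,W_s(b_s,b_s)\big).
\]
Note that $G_x$ is antilinear in $x$. We let $\{e_\al\}$ denote an
orthonormal basis of $T_b$ which is a union of bases of the spaces
$b_s^\perp$. If $L$ is a linear or antilinear map from $T_b$ to a Hilbert
space of dimension $m$, then
\begin{equation}\label{hs}
\sum_\al\|Le_\al\|^2\leqslant m\,\|L\|^2,
\end{equation}
because $L$ has at most $m$ nonzero singular values.

\begin{thm}\label{thm:en}
Every star Hamiltonian satisfies
\begin{equation}\label{enquad}
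\Ep(H)-E(H)\leqslant\Big((d-1)\sum_{s=1}^n\|W_s\|^2\Big)^{1/2}.
\end{equation}
Moreover, if $\omega>0$ and the spectrum of $K_s(a)$ has diameter at most
$\omega$ for all $s$ and all unit vectors $a\in A$, then
\begin{equation}\label{enlin}
\Ep(H)-E(H)\leqslant(d^2+2)\,\omega.
\end{equation}
\end{thm}

\begin{proof}
We will derive both estimates from three lemmas. After adding a scalar to
$Y$ we may assume that $\Ep(H)=0$, so that $h(b)\geqslant0$ for all $b$.
Write $E(H)=-u$. We may assume that $u>0$. Choose a nonzero vector $\psi$
with $H\psi=-u\psi$ and set
\[
\vp(b)=(I\ot b^*)\,\psi\in A.
\]
Fix a parameter $t\geqslant0$ and consider the function
\begin{equation}\label{fun}
N(b)=\ip{\vp(b)}{\big(I+t\,h(b)\big)\,\vp(b)}
\end{equation}
on the compact set of products of unit vectors. These products span
$B_1\ot\dots\ot B_n$, so the maximum of $N$ is positive. We rescale $\psi$
to make it equal to $1$, and we fix a point $b$ where it is attained.
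From now on we write
\[
\vp=\vp(b),\qquad h=h(b),\qquad Q=I+t\,h,\qquad
\vp_x=(I\ot\widehat x^{\,*})\,\psi\quad\text{for}\ \ x\in T_b.
\]
Thus $\|Q^{1/2}\vp\|=1$ and $\|\vp\|\leqslant1$. Define antilinear maps
$g,y:T_b\to A$ by
\begin{equation}\label{gy}
g(x)=Q^{-1/2}G_x\vp,\qquad y(x)=Q^{1/2}\vp_x+t\,g(x).
\end{equation}

\begin{lem}\label{lem:eig}
We have
\[
\ip{\vp}{(u+h)\,\vp}
=t\sum_\al\|g(e_\al)\|^2-\sum_\al\ip{g(e_\al)}{y(e_\al)}.
\]
\end{lem}

\begin{proof}
Each summand of \eqref{ham} acts on at most one of the factors $B_s$.
Hence
\[
H(\vp\ot b)=h\vp\ot b+\sum_\al G_{e_\al}\vp\ot\widehat e_\al.
\]
Take the inner product of both sides with $\psi$. Since $H$ is Hermitian
and $H\psi=-u\psi$, we obtain
\[
-u\,\|\vp\|^2=\ip{\vp}{h\vp}+\sum_\al\ip{G_{e_\al}\vp}{\vp_{e_\al}}.
\]
It remains to observe that
$\ip{G_x\vp}{\vp_x}=\ip{g(x)}{y(x)-t\,g(x)}$ by \eqref{gy}.
\end{proof}

\begin{lem}\label{lem:max}
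For any $x\in T_b$ the vector $y(x)$ is orthogonal to $Q^{1/2}\vp$, and
\[
\|y(x)\|^2\leqslant\|x\|^2+t^2\|g(x)\|^2-t\,\ip{\vp}{D_x\vp}.
\]
\end{lem}

\begin{proof}
For a small complex number $z$ set
$c(z)=(b_1+zx_1)\ot\dots\ot(b_n+zx_n)$ and $b(z)=c(z)/\|c(z)\|$.
Since $x_s\perp b_s$, we have the expansions
\begin{align*}
\|c(z)\|^2&=1+|z|^2\|x\|^2+O(|z|^4),\\
(I\ot c(z)^*)\,\psi&=\vp+\bar z\,\vp_x+\bar z^{\,2}\chi+O(|z|^3),\\
h\big(b(z)\big)&=h+\bar z\,G_x+z\,G_x^*+|z|^2D_x+O(|z|^3),
\end{align*}
where $\chi$ is a vector in $A$. They give
\[
\|c(z)\|^2N\big(b(z)\big)
=1+2\operatorname{Re}\big(\bar z\,p+\bar z^{\,2}q\big)+|z|^2r+O(|z|^3)
\]
for some $q\in\CC$, with
\begin{align*}
p&=\ip{\vp}{Q\vp_x}+t\,\ip{\vp}{G_x\vp}=\ip{Q^{1/2}\vp}{y(x)},\\
r&=\ip{\vp_x}{Q\vp_x}+2t\operatorname{Re}\ip{\vp_x}{G_x\vp}
+t\,\ip{\vp}{D_x\vp}\\
&=\|y(x)\|^2-t^2\|g(x)\|^2+t\,\ip{\vp}{D_x\vp}.
\end{align*}
By the choice of $b$ we have $N(b(z))\leqslant1$. The terms of the first
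order show that $p=0$. Averaging over the argument of $z$ and comparing the
terms of the second order, we get $r\leqslant\|x\|^2$.
\end{proof}

To prove \eqref{enquad}, take $t=0$. Then $Q=I$ and $\|\vp\|=1$. By
Lemma~\ref{lem:max} the map $y$ is a contraction with values in
$\vp^\perp$, and so \eqref{hs} gives $\sum_\al\|y(e_\al)\|^2\leqslant d-1$.
Furthermore, for each $s$ we have
\[
\sum_{e_\al\in b_s^\perp}\|G_{e_\al}\vp\|^2
\leqslant\|W_s(\vp\ot b_s)\|^2\leqslant\|W_s\|^2.
\]
Since $h\geqslant0$, the estimate \eqref{enquad} now follows from
Lemma~\ref{lem:eig} and the Cauchy--Schwarz inequality.

We turn to \eqref{enlin}. Rescaling $H$, we may assume that $\omega=1$.
This time we take $t=1/u$. The next lemma explains this choice: it
makes the norm of $g$ bounded in terms of $u$ alone.

\begin{lem}\label{lem:grad}
For any $x\in T_b$ we have $D_x\geqslant-\|x\|^2I$ and
$\|g(x)\|\leqslant\sqrt u\,\|x\|$.
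\end{lem}

\begin{proof}
Let $a\in A$ be a unit vector. Let $m_s$ be the least eigenvalue of
$K_s(a)$ and set $L_s=K_s(a)-m_sI$, so that $0\leqslant L_s\leqslant I$.
Then
\[
\ip{a}{D_xa}=\sum_s\big(\ip{x_s}{L_sx_s}-\|x_s\|^2\ip{b_s}{L_sb_s}\big)
\geqslant-\|x\|^2,
\]
which is the first claim.

The number $\ip{a}{Ya}+\sum_sm_s$ is the energy of a unit product vector,
and so it is nonnegative. Together with $L_s^2\leqslant L_s$ this implies
\[
\sum_s\|L_sb_s\|^2\leqslant\sum_s\ip{b_s}{L_sb_s}
=\ip{a}{ha}-\ip{a}{Ya}-\sum_sm_s\leqslant\ip{a}{ha}.
\]
As $x_s\perp b_s$, we can write $\ip{a}{G_xa}=\sum_s\ip{x_s}{L_sb_s}$.
Therefore,
\[
|\ip{a}{G_xa}|\leqslant\|x\|\,\ip{a}{ha}^{1/2}
\leqslant\frac{\sqrt u}{2}\,\|x\|\,\Big(1+\frac{\ip{a}{ha}}{u}\Big)
=\frac{\sqrt u}{2}\,\|x\|\,\ip{a}{Qa}.
\]
By homogeneity, the inequality between the outer terms holds for all
$a\in A$. It means that the numerical radius of $Q^{-1/2}G_xQ^{-1/2}$ is
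at most $\sqrt u\,\|x\|/2$. The norm of an operator does not exceed twice
its numerical radius. Applying this operator to the unit vector
$Q^{1/2}\vp$ we get the second claim.
\end{proof}

Lemmas~\ref{lem:max} and \ref{lem:grad} yield the bounds
\[
\|g\|^2\leqslant u\qquad\text{and}\qquad\|y\|^2\leqslant1+\frac2u.
\]
The left hand side of the identity in Lemma~\ref{lem:eig} equals
$u\,\ip{\vp}{Q\vp}=u$. By \eqref{hs}, the first term on the right hand side
is at most $d$. In the second term we may replace each $g(e_\al)$ by its
projection to the orthogonal complement of $Q^{1/2}\vp$, which has
dimension $d-1$. Using the Cauchy--Schwarz inequality and \eqref{hs} we
arrive at
\begin{equation}\label{fin}
u\leqslant d+(d-1)\sqrt{u+2}.
\end{equation}
Suppose that $u>d^2+2$. Then
\[
\sqrt{u+2}\leqslant\frac{u+2+d^2}{2d}<\frac ud,
\]
so that \eqref{fin} gives $u<d+u-u/d$, that is, $u<d^2$. This contradiction
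proves \eqref{enlin}.
\end{proof}

We are now ready for the main theorem, which contains \eqref{lin} and
\eqref{quad}.

\begin{thm}\label{thm:main}
For any state $\rho$ on $A\ot B_1\ot\dots\ot B_n$ there exist fully
separable states $\si$ and $\si'$ with $\si_A=\si'_A=\rho_A$ such that
\[
\sum_{s=1}^n\|\rho_s-\si_s\|_\pi\leqslant2(d^2+2)
\qquad\text{and}\qquad
\sum_{s=1}^n\|\rho_s-\si'_s\|_1^2\leqslant d-1.
\]
\end{thm}

\begin{proof}
First let $\Wc$ consist of the tuples in which every $W_s$ satisfies the
condition in the definition of $\|\cdot\|_\pi$. Then the spectrum of
$K_s(a)$ lies in $[-1,1]$ for all unit vectors $a$. Hence \eqref{enlin}
applies with $\omega=2$, and Proposition~\ref{prop:dual} provides $\si$.

Next let $\Wc$ be defined by $\sum_s\|W_s\|^2\leqslant1$. For Hermitian
operators $X_s$, the supremum of $\sum_s\tr W_sX_s$ over this set equals
$\big(\sum_s\|X_s\|_1^2\big)^{1/2}$. So \eqref{enquad} and
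Proposition~\ref{prop:dual} provide $\si'$.
\end{proof}

Denote the right hand side of \eqref{eps} by $\delta(d,n)$.

\begin{cor}\label{cor:st}
For any $n\geqslant1$, every $n$-extendible state on $A\ot B$ is within
$\delta(d,n)$ in the trace norm of a separable state with the same marginal
on $A$. In particular, \eqref{eps} holds and $\ve(d,d-1)=1$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to an extension and take either the average of
the $\si_s$ or the average of the $\si'_s$. The lower bound was obtained in
Example~\ref{ex:jm}.
\end{proof}

We now pass to channels, that is, completely positive trace preserving
maps; see \cite{w} for the facts recalled here. The Choi matrix of a linear
map $\Delta$ defined on the operators on $A$ is
$J(\Delta)=\sum_{i,j}E_{ij}\ot\Delta(E_{ij})$, where the $E_{ij}$ are the
matrix units. If $\Delta$ is a difference of two channels, then its diamond
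norm is
\begin{equation}\label{dia}
\|\Delta\|_\diamond
=\max_\tau\big\|(\tau^{1/2}\ot I)\,J(\Delta)\,(\tau^{1/2}\ot I)\big\|_1,
\end{equation}
where $\tau$ runs over the states on $A$. In particular,
$\|J(\Delta)\|_1/d\leqslant\|\Delta\|_\diamond\leqslant\|J(\Delta)\|_1$.
A {\it measurement\/} is a finite family of operators $M_j\geqslant0$ on
$A$ with sum $I$. A {\it measure-and-prepare channel\/} has the form
$X\mapsto\sum_j\tr(M_jX)\,\beta_j$ for a measurement $\{M_j\}$ and some
states $\beta_j$. Given a channel $\La$ from $A$ to $B_1\ot\dots\ot B_n$,
we write $\La_s$ for its composition with the partial trace onto $B_s$.

\begin{cor}\label{cor:dar}
For any channel $\La$ there exist a measurement $\{M_j\}$, independent
of $s$, and states $\beta_{js}$ on $B_s$ such that the channels
$\Ec_s(X)=\sum_j\tr(M_jX)\,\beta_{js}$ satisfy
\[
\sum_{s=1}^n\|\La_s-\Ec_s\|_\diamond\leqslant2d\,(d^2+2).
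\]
Hence for any $\eta>0$ the error exceeds $\eta$ on at most
$2d\,(d^2+2)/\eta$ fragments, whatever their number and dimensions.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\rho=J(\La)/d$ and write
$\si=\sum_jp_j\,\al_j\ot\beta_{j1}\ot\dots\ot\beta_{jn}$ as a convex
combination of product states. Since $\si_A=I/d$, the transposed operators
$M_j=d\,p_j\,\al_j^{\,t}$ form a measurement. We have $J(\Ec_s)=d\,\si_s$,
and so $\|\La_s-\Ec_s\|_\diamond\leqslant d\,\|\rho_s-\si_s\|_1$.
\end{proof}

The extra factor $d$ disappears when all marginal channels coincide.

\begin{cor}\label{cor:ext}
If $B_1=\dots=B_n$ and $\La_1=\dots=\La_n$, then there exists a
measure-and-prepare channel $\Ec$ with
$\|\La_1-\Ec\|_\diamond\leqslant\delta(d,n)$.
\end{cor}

\begin{proof}
Let $\Xc$ be the set of Hermitian operators $X$ on $A\ot B_1$ such that
$-\tau\ot I\leqslant X\leqslant\tau\ot I$ for some invertible state $\tau$.
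This set is convex. By \eqref{dia}, for any channel $\Ec$ the norm
$\|\La_1-\Ec\|_\diamond$ is the supremum of $\tr XJ(\La_1-\Ec)$ over
$X\in\Xc$. The measure-and-prepare channels form a compact convex set.
So, by the minimax theorem, it suffices to find for each $X\in\Xc$ such a
channel $\Ec$ with $\tr XJ(\La_1-\Ec)\leqslant\delta(d,n)$.

Write $X=SZS$, where $S=\tau^{1/2}\ot I$ and $\|Z\|\leqslant1$. The state
$SJ(\La_1)S$ is $n$-extendible and its marginal on $A$ is $\tau$. Let
$\gamma$ be its separable approximation given by Corollary~\ref{cor:st}.
Then $S^{-1}\gamma\,S^{-1}$ is a sum of tensor products of positive
semidefinite operators, and its partial trace over $B_1$ is $I$. Hence it
equals $J(\Ec)$ for a measure-and-prepare channel $\Ec$, and
\[
\tr XJ(\La_1-\Ec)=\tr Z\big(SJ(\La_1)S-\gamma\big)\leqslant\delta(d,n).
\qedhere
\]
\end{proof}

\begin{remark}\label{rem:opt}
For the state $\rho$ of Example~\ref{ex:jm}, the operator $d\rho$ is the
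Choi matrix of a channel. Each of its marginal channels is at diamond
distance at least $(d-1)/n$ from all measure-and-prepare channels. So the
order $1/n$ of the average error in Corollary~\ref{cor:dar}, and of the
error in Corollary~\ref{cor:ext}, cannot be improved. Note that
Corollary~\ref{cor:dar} concerns a fixed division of the environment into
fragments, while the theorem of \cite{qr} also treats all small unions of
fragments at once.
\end{remark}

\begin{remark}\label{rem:neg}
The partial transposition $\Gamma$ preserves the norm $\|\cdot\|_\pi$ and
takes separable states to states. Hence
$\|\rho_s^\Gamma\|_1-1\leqslant\|\rho_s-\si_s\|_\pi$, and
Theorem~\ref{thm:main} bounds the sum of the negativities
$(\|\rho_s^\Gamma\|_1-1)/2$ by $d^2+2$. In particular, an $n$-extendible
state has negativity at most $(d^2+2)/n$.
\end{remark}

\end{document}
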